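\documentclass{article}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Definition}{Definition}[section]
\newcommand{\vr}{\varrho}
\newcommand{\vt}{\vartheta}
\newcommand{\ep}{\varepsilon}
\newcommand{\vu}{\mathbf u}
\newcommand{\vV}{\mathbf V}
\newcommand{\vX}{\mathbf X}
\newcommand{\vj}{\mathbf j}
\newcommand{\vq}{\mathbf q}
\newcommand{\vn}{\mathbf n}
\newcommand{\vw}{\mathbf w}
\newcommand{\vv}{\mathbf v}
\newcommand{\vz}{\mathbf z}
\newcommand{\vph}{\boldsymbol\varphi}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\bS}{\mathbb S}
\newcommand{\bT}{\mathbb T}
\newcommand{\R}{\mathbb R}
\newcommand{\cR}{\mathcal R}
\newcommand{\cO}{\mathcal O}
\newcommand{\cY}{\mathcal Y}
\newcommand{\Ov}[1]{\overline{#1}}
\newcommand{\ddt}{\frac{\rm d}{{\rm d}t}}

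\begin{document}

\title{A direct construction of heat conducting flows\\ in a time dependent domain}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Kreml, M\'acha, Ne\v casov\'a and Wr\'oblewska-Kami\'nska on the existence of variational solutions to the Navier--Stokes--Fourier system in a moving domain with full slip and thermally insulated walls. We use neither penalization nor the existence theory for fixed domains. The approximate problem consists of one linear parabolic equation and finitely many ordinary differential equations, and two limit passages lead from it to a solution.
\end{abstract}

\section{Introduction}

A gas enclosed by moving walls, for instance in a cylinder with a driven piston, is described by the Navier--Stokes--Fourier system
\begin{align}
\partial_t\vr+\Div(\vr\vu)&=0,\label{i1}\\
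\partial_t(\vr\vu)+\Div(\vr\vu\otimes\vu)+\nabla p&=\Div\bS,\\
\partial_t(\vr s)+\Div(\vr s\vu)+\Div(\vq/\vt)&=\sigma,
\end{align}
together with the balance of total energy, which changes only through the work of the walls. Here $\vr$ is the density, $\vu$ the velocity and $\vt$ the temperature. The walls follow a given field $\vV$. If $\vX$ is its flow, so that $\partial_t\vX=\vV(t,\vX)$ and $\vX(0,y)=y$, we put
\[
\Omega_t=\vX(t,\Omega_0),\qquad \Gamma_t=\partial\Omega_t,\qquad Q_\tau=\bigcup_{0<t<\tau}\{t\}\times\Omega_t,\qquad Q=Q_T .
\]
With $\vn$ the outer normal, the boundary conditions are
\begin{equation}\label{bc}
(\vu-\vV)\cdot\vn=0,\qquad [\bS\vn]\times\vn=0,\qquad \vq\cdot\vn=0\qquad\text{on }\Gamma_t .
\end{equation}

On \emph{fixed} domains, weak solutions were constructed in \cite{LI,FNP} for barotropic fluids and in \cite{F1,F2,FN} for heat conducting ones. \emph{Moving} domains were then treated by penalization, in \cite{FNS,FKNNS} for barotropic fluids and in \cite{KMNW0} for the formulation with the thermal energy equation.

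For the entropy formulation, existence is due to Kreml, M\'acha, Ne\v casov\'a and Wr\'oblewska-Kami\'nska \cite[Theorem 2.1]{KMNW}. They extend the fluid to a large ball, penalize the flux through $\Gamma_t$, and take six successive limits. Their penalized problem is solved by adapting \cite[Chapter 3]{FN}, which requires three more limits and a quasilinear parabolic equation for the temperature. The later papers \cite{MMNRT,BHN} also combine penalization with the theory for fixed domains. The closest work to ours is that of Breit and Schwarzacher \cite{BS}, who treat a fluid adhering to an elastic shell by a Galerkin method on the moving domain itself. They use three limits and strong solutions of the internal energy equation.

Our aim is to prove the theorem of \cite{KMNW} with two limits in total, quoting no existence or compactness theorem for compressible fluids. The argument runs as follows.
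\begin{enumerate}
\item We stay in $\Omega_t$ and discretize both the velocity and the temperature, with bases carried by $\vX$. The Galerkin method is applied to the \emph{entropy} balance. Since $1$ and $\vt$ are test functions, the global entropy and energy balances survive, and no nonlinear heat equation has to be solved. Schemes with this feature are used in numerical analysis \cite{Eg,GG}.
\item We add the artificial diffusion and the artificial pressure of \cite{FNP}, but tie them to a single parameter $\ep$. As in \cite{GP}, the diffusive flux also carries momentum and entropy.
\item The diffusion leaves a term in the renormalized continuity equation that is bounded only in $L^1$. It cannot be paired with the usual test function, an unbounded potential $\psi$ of the momentum. We therefore test with \emph{bounded functions of} $\psi$, in the spirit of the truncation arguments of \cite{BM,CDM}. This leads both to the pressure estimate and to Lions' identity for the effective viscous flux.
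\item The limit density is a renormalized solution simply because it is \emph{nonnegative} and sufficiently integrable (Lemma \ref{L:ren}). This replaces the oscillation defect measure of \cite{F1,FN}. The exponent $4/3$ in the proof is the threshold found by Bru\`e, Colombo and De Lellis \cite{BCD} for the uniqueness of nonnegative solutions when the divergence is bounded; see also \cite{BCK}.
\end{enumerate}

Section \ref{S2} contains the hypotheses and the theorem. The approximate problem is solved in Section \ref{S3}, and the two limits are taken in Section \ref{S4}.

\section{Preliminaries}\label{S2}

\subsection{Hypotheses}

The hypotheses are those of \cite{KMNW}. The letter $c$ denotes positive constants that depend only on the data. We set
\[
\bS=\mu(\vt)\Big(\nabla\vu+\nabla^t\vu-\frac23\Div\vu\,\mathbb I\Big)+\eta(\vt)\Div\vu\,\mathbb I,\quad
\vq=-\kappa(\vt)\nabla\vt,\quad
\sigma=\frac{\bS:\nabla\vu}{\vt}+\kappa(\vt)|\nabla\log\vt|^2,
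\]
where $\mu,\eta,\kappa\in C^1[0,\infty)$ satisfy
\begin{equation}\label{h1}
\frac{1+\vt}{c}\le\mu\le c(1+\vt),\quad |\mu'|\le c,\quad 0\le\eta\le c(1+\vt),\quad \frac{1+\vt^3}{c}\le\kappa\le c(1+\vt^3).
\end{equation}
(In \cite{KMNW} the coefficient $\kappa$ is a sum of two parts. Only the resulting bound matters.) The functions $p,e,s\in C^1((0,\infty)^2)$ obey Gibbs' equation and contain a radiative part with a constant $a>0$:
\begin{equation}\label{h2}
\vt Ds=De+pD(1/\vr),\qquad p=p_M+\frac a3\vt^4,\quad e=e_M+\frac{a\vt^4}{\vr},\quad s=s_M+\frac{4a\vt^3}{3\vr}.
\end{equation}
The molecular parts satisfy
\begin{equation}\label{h3}
\partial_\vr p_M>0,\qquad 0<\partial_\vt e_M\le c,\qquad \lim_{\vt\to0}e_M(\vr,\vt)>0,\qquad |\vr\,\partial_\vr e_M|\le c\,e_M .
\end{equation}
Finally, let $Z=\vr\vt^{-3/2}$. There are $0<\underline Z<\Ov Z$ and $P\in C^1[0,\infty)$ with $P(0)=0$, $P'(0)>0$, such that
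\begin{equation}\label{h4}
p_M=\vt^{5/2}P(Z)\ \text{ if }Z\le\underline Z\text{ or }Z>\Ov Z,\qquad p_M=\tfrac23\vr e_M\ \text{ if }Z>\Ov Z .
\end{equation}

We write $E=\vr e$ and $S=\vr s$. The following consequences are standard, cf.\ \cite[Section 3.2]{FN}.

\begin{Lemma}\label{L:th}
The functions $p,E,S$ extend continuously to $[0,\infty)\times(0,\infty)$. There $p,E\ge0$, and $S$ is strictly increasing in $\vt$. Moreover:
\begin{itemize}
\item[(i)] $1+p$ and $1+E$ are comparable to $1+\vr^{5/3}+\vt^4$.
\item[(ii)] Both $S$ and $|S|-c\vr|\log\vt|$ are at most $c(1+\vr^{5/4}+\vt^3)$, and $|\partial_\vr S|\le c(1+|\log\vr|+|\log\vt|)$.
\item[(iii)] The limit $s_\infty=\lim_{\vt\to0}s(\vr,\vt)\in[-\infty,\infty)$ does not depend on $\vr>0$.
\item[(iv)] $\partial_\vr p\ge1+\vt$ whenever $\vr\ge\vr_*(\vt):=c(1+\vt)^{3/2}$.
\end{itemize}
\end{Lemma}

\begin{proof}
For $Z>\Ov Z$ we have $e_M=\frac32\vr^{2/3}P(Z)Z^{-5/3}$. Letting $\vt\to0$ and using \eqref{h3}, we find $e_\infty>0$ such that $e_\infty\vr^{2/3}\le e_M\le e_\infty\vr^{2/3}+c\vt$ everywhere. For $Z\le\Ov Z$, \eqref{h4} and monotonicity in $\vr$ give $0\le p_M\le c\vr\vt$. This proves (i).

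Gibbs' equation reads $\vt\partial_\vt s_M=\partial_\vt e_M\in(0,c]$ and $\vt\vr\,\partial_\vr s_M=\vr\,\partial_\vr e_M-p_M/\vr$. The last expression is $O(\vt)$ for $Z\le\Ov Z$. For $Z>\Ov Z$ the formula for $e_M$ gives $\frac32\vr\,\partial_\vr e_M+\vt\partial_\vt e_M=e_M$, whence
\[
\vr\,\partial_\vr s_M=-\tfrac23\vt\partial_\vt s_M,\qquad \partial_\vr p=\tfrac{10}9e_M-\tfrac49\vt\partial_\vt e_M .
\]
The first identity says that $s_M$ depends only on $Z$ in this region, which gives (iii). The second gives (iv). In all cases $|\vr\,\partial_\vr s_M|+|\vt\partial_\vt s_M|\le c$. Together with $\partial_\vt s_M>0$ this yields (ii). The continuity at $\vr=0$ follows from the bounds obtained.
\end{proof}

The initial data satisfy $\vr_0\ge0$, $\vr_0\not\equiv0$, $\vt_0>0$ a.e., $(\vr\vu)_0=0$ a.e.\ on $\{\vr_0=0\}$, and
\begin{equation}\label{h5}
\vr_0\in L^{5/3}(\Omega_0),\qquad \frac{|(\vr\vu)_0|^2}{\vr_0},\ E(\vr_0,\vt_0),\ S(\vr_0,\vt_0)\in L^1(\Omega_0),
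\end{equation}
where the quotient is zero on $\{\vr_0=0\}$.

\subsection{Weak formulation, main result}

In $L^pL^q$ and $L^2W^{1,2}$, the first norm is taken over $(0,T)$ and the second over $\Omega_t$. We omit ${\rm d}x$ and ${\rm d}t$ in integrals, and $\nabla$, $\Div$ act in space.

\begin{Definition}\label{D}
A triple $(\vr,\vu,\vt)$ with $\vr\ge0$ and $\vt>0$ a.e.\ is a \emph{variational solution} if:
\begin{itemize}
\item $\vr\in L^\infty L^{5/3}\cap L^q(Q)$ for some $q>\frac53$, $\vr\vu\in L^\infty L^1$, and $\vt\in L^\infty L^4$;
\item $\vu,\vt,\log\vt\in L^2W^{1,2}$, $S,S\vu,\vq/\vt\in L^1(Q)$, and $(\vu-\vV)\cdot\vn=0$ on $\Gamma_t$ for a.a.\ $t$;
\item for $b\in L^\infty\cap C[0,\infty)$ with $b(0)=0$, $B(\vr)=B(1)+\int_1^\vr b(z)z^{-2}{\rm d}z$, and $\varphi\in C^1_c([0,T)\times\R^3)$,
\begin{equation}\label{w1}
\int_Q\Big(\vr B(\vr)(\partial_t\varphi+\vu\cdot\nabla\varphi)-b(\vr)\Div\vu\,\varphi\Big)=-\int_{\Omega_0}\vr_0B(\vr_0)\varphi(0);
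\end{equation}
\item with $\bT=\vr\vu\otimes\vu+p\mathbb I-\bS$, for $\vph\in C^1(\Ov Q;\R^3)$ such that $\vph(T)=0$ and $\vph\cdot\vn=0$ on every $\Gamma_t$,
\begin{equation}\label{w2}
\int_Q\big(\vr\vu\cdot\partial_t\vph+\bT:\nabla\vph\big)=-\int_{\Omega_0}(\vr\vu)_0\cdot\vph(0);
\end{equation}
\item for $\varphi\in C^1(\Ov Q)$ such that $\varphi\ge0$ and $\varphi(T)=0$,
\begin{equation}\label{w3}
\int_Q\Big(S\partial_t\varphi+\Big(S\vu+\frac\vq\vt\Big)\cdot\nabla\varphi+\sigma\varphi\Big)\le-\int_{\Omega_0}S(\vr_0,\vt_0)\varphi(0);
\end{equation}
\item for a.a.\ $\tau\in(0,T)$, with the value at $t=0$ computed from the initial data,
\begin{equation}\label{w4}
\Big[\int_{\Omega_t}\Big(\frac12\vr|\vu|^2+E-\vr\vu\cdot\vV\Big)\Big]_{t=0}^{t=\tau}\le-\int_{Q_\tau}\big(\vr\vu\cdot\partial_t\vV+\bT:\nabla\vV\big).
\end{equation}
\end{itemize}
\end{Definition}

This is \cite[Definition 2.1]{KMNW}.

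\begin{Theorem}\label{T}
Let $T>0$, let $\Omega_0\subset\R^3$ be a bounded domain of class $C^2$, and let $\vV\in C^1([0,T];C^3_c(\R^3;\R^3))$. Under the hypotheses \eqref{h1}--\eqref{h5}, problem \eqref{i1}--\eqref{bc} has a variational solution on $(0,T)$.
\end{Theorem}

This contains \cite[Theorem 2.1]{KMNW}, where $\Omega_0$ is of class $C^{2+\nu}$ and $\Div\vV=0$ near $\Gamma_t$.

\subsection{Classical tools}

Composition with $\vX$ shows that the Sobolev, Poincar\'e, trace and extension theorems hold on $\Omega_t$ uniformly in $t$. We fix an open ball $\cO$ containing every $\Ov{\Omega_t}$. We write $\Delta^{-1}$ for convolution with the fundamental solution of the Laplacian in $\R^3$. The operators $\cR_{ij}=\partial_i\partial_j\Delta^{-1}$ are bounded on $L^q(\R^3)$ for $1<q<\infty$. A bar denotes a weak limit in $L^1(Q)$, and we pass to subsequences without comment. Three further results are used.

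\medskip\noindent\textbf{(P)} \emph{Linear parabolic equations} (\cite[Theorem 2.1]{DHP} and the minimum principle). Let
\[
\mathcal W=W^{1,6}(0,T;L^6(\Omega_0))\cap L^6(0,T;W^{2,6}(\Omega_0))\hookrightarrow C([0,T];C^1(\Ov{\Omega_0})).
\]
Let $\ep>0$, and let $v_0\in C^2(\Ov{\Omega_0})$ be positive and constant near $\Gamma_0$. For bounded $\mathbf a,a_0$, the problem
\[
\partial_tv-\ep^2\Delta v+\mathbf a\cdot\nabla v+a_0v=0,\qquad \nabla v\cdot\vn|_{\Gamma_0}=0,\qquad v(0)=v_0
\]
has a unique solution $v\in\mathcal W$. The map $(\mathbf a,a_0)\mapsto v$ from $L^\infty$ to $\mathcal W$ is continuous and bounded on bounded sets. Moreover $v(t)\ge(\min v_0)\exp(-\int_0^t\|a_0\|_{L^\infty(\Omega_0)})$.

\medskip\noindent\textbf{(K)} \emph{Korn--Poincar\'e inequality} (\cite[Proposition 2.1]{FN}). If $\vr\ge0$, $\int_{\Omega_t}\vr\ge M>0$ and $\int_{\Omega_t}\vr^{5/3}\le K$, then
\[
\|\vv\|_{W^{1,2}(\Omega_t)}\le c(M,K)\Big(\big\|\nabla\vv+\nabla^t\vv-\tfrac23\Div\vv\,\mathbb I\big\|_{L^2(\Omega_t)}+\int_{\Omega_t}\vr|\vv|\Big).
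\]
The constant is locally uniform in $t$, hence uniform on $[0,T]$. Indeed, for $t$ near $t_0$ the map $\vX(t)\circ\vX(t_0)^{-1}$ is $C^1$-close to the identity, so the error made by this change of variables is absorbed on the left.

\medskip\noindent\textbf{(Y)} \emph{Young measures} (\cite{Ba}). A sequence $v_m$ bounded in $L^1(Q;\R^N)$ has a subsequence that generates probability measures $\cY=\cY_{t,x}$ with the following property: $\Ov{\Phi(v)}=\langle\cY,\Phi\rangle$ whenever $\Phi$ is continuous and $\Phi(v_m)$ is equi-integrable. If almost all $\cY_{t,x}$ are Dirac masses, the subsequence converges in measure.

\section{Approximate problem}\label{S3}

\subsection{Galerkin problem -- weak formulation}

Choose linearly independent fields $\vw_i^0$ whose span is dense in $\{\vw\in C^1(\Ov{\Omega_0};\R^3):\vw\cdot\vn|_{\Gamma_0}=0\}$. Let $\phi_i^0$ be the monomials, with $\phi_1^0=1$. Define $\vw_i,\phi_i\in C^1(\Ov Q)$ and a uniformly positive definite matrix $\mathbb A$ by
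\[
\vw_i\circ\vX=(\nabla\vX)\vw_i^0,\qquad \phi_i\circ\vX=\phi_i^0,\qquad \mathbb A\circ\vX=\nabla\vX\,\nabla^t\vX .
\]
The fields $\vw_i$ are tangent to $\Gamma_t$.

Finite sums $\sum\chi_i(t)\vw_i$ with $\chi_i\in C^1[0,T]$ and $\chi_i(T)=0$ are $C^1$-dense among the test functions of \eqref{w2}. Nonnegative sums $\sum\chi_i(t)\phi_i$ of the same kind are $C^1$-dense among those of \eqref{w3}. To see this, pull a test function back to $\Omega_0$, replace it by its Bernstein polynomial in $t$, and approximate the finitely many coefficients in $C^1(\Ov{\Omega_0})$.

For $\ep\in(0,1)$ and $n\in\mathbb N$ put
\[
\hat p=p+\ep(\vr+\vr^3)+\frac1n\vt^{-2},\qquad
\hat E=E+\ep\Big(\vr\log\vr+\frac{\vr^3}2\Big)-\frac3n\vt^{-2},\qquad
\hat S=S-\frac2n\vt^{-3}.
\]
The singular terms will keep the temperature positive. Gibbs' equation is preserved: the free energy $F=\hat E-\vt\hat S$ satisfies $\partial_\vt F=-\hat S$ and $\vr\,\partial_\vr F-F=\hat p$. Hence $F\in C^2$ and
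\begin{equation}\label{F}
\partial_\vt\partial_\vr F=-\partial_\vr S,\qquad \partial^2_\vr F=\frac{\partial_\vr\hat p}{\vr}\ge\frac\ep2\Big(1+\frac1\vr\Big).
\end{equation}

We choose regular initial data. The density $\vr_{0,\ep}>0$ is smooth and constant near $\Gamma_0$, the temperature $\vt_{0,\ep}$ is a polynomial positive on $\Ov{\Omega_0}$, and $\vu_{0,\ep}-\vV(0)$ lies in the span of the $\vw^0_i$. As $\ep\to0$ we require
\begin{equation}\label{data}
\begin{gathered}
\vr_{0,\ep}\to\vr_0\ \text{in }L^{5/3},\qquad \sqrt{\vr_{0,\ep}}\,\vu_{0,\ep}\to(\vr\vu)_0/\sqrt{\vr_0}\ \text{in }L^2,\\
(E,S)(\vr_{0,\ep},\vt_{0,\ep})\to(E,S)(\vr_0,\vt_0)\quad\text{and}\quad\ep\vr_{0,\ep}^3\to0\quad\text{in }L^1 .
\end{gathered}
\end{equation}
Such data exist. First truncate $\vt_0$ to $[1/k,k]$. Since $E$ and $S$ are monotone in $\vt$, dominated convergence applies as $k\to\infty$. For temperatures in a compact subset of $(0,\infty)$, both functions are $O(1+\vr^{5/3})$, so we may next regularize the density and the temperature. Then choose the velocity by density in $L^2$. Finally, run through the resulting sequence slowly enough to have $\ep\vr_{0,\ep}^3\to0$.

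From now on $\ep$ is small, and $n$ is so large that the data involve only the first $n$ basis functions and $\frac1n\vt_{0,\ep}^{-3}\le\ep$.

\begin{Definition}
An \emph{approximate solution} is a triple with these initial data such that
\[
\vr\circ\vX\in\mathcal W,\qquad \vu=\vV+\sum_{i\le n}z_i(t)\vw_i,\qquad \vt=\sum_{i\le n}z_{n+i}(t)\phi_i,\qquad \vz\in W^{1,6}(0,T;\R^{2n}),
\]
with $\vr,\vt>0$ on $\Ov Q$, and such that, for $\vj=-\ep^2\mathbb A\nabla\vr$ and $\hat\bT=\vu\otimes(\vr\vu+\vj)+\hat p\,\mathbb I-\bS$,
\begin{gather}
\partial_t\vr+\Div(\vr\vu+\vj)=0\ \text{ in }Q,\qquad \vj\cdot\vn=0\ \text{ on }\Gamma_t,\label{a1}\\
\ddt\int_{\Omega_t}\vr\vu\cdot\vph=\int_{\Omega_t}\big(\vr\vu\cdot\partial_t\vph+\hat\bT:\nabla\vph\big),\label{a2}\\
\ddt\int_{\Omega_t}\hat S\varphi=\int_{\Omega_t}\Big(\hat S\partial_t\varphi+\Big(\hat S\vu+\frac\vq\vt+\partial_\vr S\,\vj\Big)\cdot\nabla\varphi+\Big(\sigma+\frac1n\vt^{-6}\Big)\varphi\Big)\label{a3}
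\end{gather}
for $\vph=\vw_i$ and $\varphi=\phi_i$, $i\le n$. Here $(\vu\otimes\vj):\nabla\vph=\vu\cdot(\vj\cdot\nabla)\vph$.
\end{Definition}

Equations \eqref{a2} and \eqref{a3} then hold for all linear combinations of these test functions with absolutely continuous coefficients.

\begin{Theorem}\label{Ta}
An approximate solution exists on $[0,T]$.
\end{Theorem}

We prove this in Section \ref{S33}, using the estimates below. They hold, with the same constants, for a solution defined only on a shorter interval.

\subsection{Energy inequality and uniform bounds}

Since $(\vu-\vV)\cdot\vn=0$, we have the transport formula $\ddt\int_{\Omega_t}f=\int_{\Omega_t}(\partial_tf+\Div(f\vu))$. Take $\vph=\vu-\vV$ in \eqref{a2} and subtract \eqref{a1} tested with $\frac12|\vu|^2$. Next take $\varphi=\vt$ in \eqref{a3}. Finally apply the chain rule and \eqref{a1} to $F(\vr,\vt)$. The three results are
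\begin{align*}
\ddt\int_{\Omega_t}\Big(\frac12\vr|\vu|^2-\vr\vu\cdot\vV\Big)&=\int_{\Omega_t}\big(\hat p\Div\vu-\bS:\nabla\vu-\vr\vu\cdot\partial_t\vV-\hat\bT:\nabla\vV\big),\\
\ddt\int_{\Omega_t}\vt\hat S&=\int_{\Omega_t}\Big(\hat S(\partial_t\vt+\vu\cdot\nabla\vt)+\partial_\vr S\,\vj\cdot\nabla\vt+\bS:\nabla\vu+\frac1n\vt^{-5}\Big),\\
\ddt\int_{\Omega_t}F&=\int_{\Omega_t}\Big(-\hat S(\partial_t\vt+\vu\cdot\nabla\vt)-\hat p\Div\vu+\vj\cdot\nabla\partial_\vr F\Big).
\end{align*}
Adding them and using \eqref{F}, we obtain the energy inequality
\begin{equation}\label{en}
\ddt\int_{\Omega_t}\Big(\frac12\vr|\vu|^2+\hat E-\vr\vu\cdot\vV\Big)+\frac1{c\ep}\int_{\Omega_t}\Big(1+\frac1\vr\Big)|\vj|^2
\le\int_{\Omega_t}\Big(\frac1n\vt^{-5}-\vr\vu\cdot\partial_t\vV-\hat\bT:\nabla\vV\Big).
\end{equation}

\paragraph{Basic bounds.}
Subtract \eqref{a3} with $\varphi=1$ from \eqref{en}. Let $W=1+\vr|\vu|^2+\vr^{5/3}+\vt^4+\ep\vr^3+\frac1n\vt^{-3}$. By Lemma \ref{L:th},
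\[
\tfrac12\vr|\vu|^2+\hat E-\hat S-\vr\vu\cdot\vV\ge W/c-c,\qquad \hat p+\vr|\vu|\le cW .
\]
The remaining terms on the right are controlled by $W$ and the dissipation, because for every $\lambda>0$
\[
|\bS:\nabla\vV|\le\frac\sigma2+c(1+\vt^2),\qquad |\vu||\vj|\le\lambda\frac{|\vj|^2}\vr+\frac{\vr|\vu|^2}{\lambda},\qquad \vt^{-5}\le\frac12\vt^{-6}+c .
\]
Gronwall's lemma gives, with $c$ independent of $n$ and $\ep$,
\begin{equation}\label{b0}
\sup_t\int_{\Omega_t}W+\int_Q\Big(\sigma+\frac1n\vt^{-6}+\frac1\ep\Big(1+\frac1\vr\Big)|\vj|^2\Big)\le c .
\end{equation}
We claim that consequently
\begin{equation}\label{b1}
\big\|\vr|\vu|^2+\vr^{5/3}+\vt^4\big\|_{L^\infty L^1}+\|\sigma\|_{L^1(Q)}+\big\|(\vu,\vt,\vt^{3/2},\log\vt)\big\|_{L^2W^{1,2}}\le c .
\end{equation}
Mass is conserved, so (K) bounds $\vu$. The bound on $\sigma$ controls the gradients of $\log\vt$, $\vt^{3/2}$ and $\vt$. It remains to bound the negative part of $\log\vt$, for which we use the idea of \cite[Section 2.2.4]{FN}.

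Since $s>s_\infty$, there is $\bar s>s_\infty$ with $m:=\int_{\Omega_0}(S(\vr_0,\vt_0)-\bar s\vr_0)>0$. The integral $\int_{\Omega_t}\hat S$ is nondecreasing and $S\ge\hat S$. Hence, for small $\ep$,
\[
\int_{\Omega_t}(S-\bar s\vr)_+\ge m/2\qquad\text{for all }t.
\]
By Lemma \ref{L:th} and Dini's theorem, $(S(z,\theta)-\bar sz)_+/(1+z^{5/3})\to0$ uniformly in $z\ge0$ as $\theta\downarrow0$. So for some fixed $\underline\vt>0$, the set $\{\vt\le\underline\vt\}$ contributes at most $m/4$ to this integral. The integrand is bounded in $L^\infty L^{4/3}$, and therefore $|\{\vt(t)>\underline\vt\}|\ge1/c$. The function $(\log(\underline\vt/\vt))_+$ vanishes on this set, and Poincar\'e's inequality completes the proof of \eqref{b1}.

\paragraph{Bounds on the fluxes.}
We combine \eqref{b1} with the embedding $W^{1,2}\subset L^6$, Lemma \ref{L:th}(ii), and the inequality $|\vq/\vt|\le c(|\nabla\log\vt|+\vt^{3/2}|\nabla\vt^{3/2}|)$. As $\frac45+\frac16=\frac{29}{30}$, H\"older's inequality yields
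\begin{equation}\label{b2}
\|\vr\vu\|_{L^\infty L^{5/4}}+\|\vt\|_{L^{17/3}(Q)}+\big\|(\vr\vu\otimes\vu,\ \bS,\ S,\ S\vu,\ \vq/\vt)\big\|_{L^{30/29}(Q)}\le c .
\end{equation}
Fix $r=60/59$ and $\alpha=1/100$. The functions $\sqrt\vr\,\vu$ and $\sqrt\vr\,\partial_\vr S$ are bounded in $L^{60/29}(Q)$ and $L^2(Q)$ respectively. Thus \eqref{b0} gives
\begin{equation}\label{b3}
\|\vj\|_{L^2(Q)}+\|\vu\otimes\vj\|_{L^r(Q)}+\|\partial_\vr S\,\vj\|_{L^1(Q)}\le c\ep^{1/2},\qquad \|\vr\|_{L^\infty L^3}\le c\ep^{-1/3}.
\end{equation}

\paragraph{Functions of the density.}
For $b\in C^2$ and $\varphi\in C^1(\Ov Q)$, equation \eqref{a1} implies, with $b=b(\vr)$,
\[
\ddt\int_{\Omega_t}b\varphi=\int_{\Omega_t}\Big(b\,\partial_t\varphi+(b\vu+b'\vj)\cdot\nabla\varphi-(\vr b'-b)\Div\vu\,\varphi+b''\,\vj\cdot\nabla\vr\,\varphi\Big),
\]
where $\vj\cdot\nabla\vr\le0$. Let $\mathcal B$ consist of the functions $z$, $(1+z)^\alpha$ and $\exp(-lz)$, $l\in\mathbb N$. For $b\in\mathcal B$, the sign of $b''$ is constant and $\vr b'-b$ is bounded in $L^2(Q)$. The choice $\varphi=1$ then bounds $b''\vj\cdot\nabla\vr$ in $L^1(Q)$. Hence
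\begin{equation}\label{meas}
\Big|\int_Q\Big(b(\vr)\partial_t\varphi+\big(b(\vr)\vu+b'(\vr)\vj\big)\cdot\nabla\varphi\Big)\Big|\le c(b)\|\varphi\|_{L^\infty(Q)},\qquad b\in\mathcal B,\ \varphi\in C^1(\Ov Q).
\end{equation}
Let $\mathcal L$ be the class of functions in $C^1[0,\infty)$ that are affine for large arguments. Taking $\varphi=1$ and smoothing $L$, we also get
\begin{equation}\label{conv}
\int_{\Omega_\tau}L(\vr)+\int_{Q_\tau}\big(\vr L'(\vr)-L(\vr)\big)\Div\vu\le\int_{\Omega_0}L(\vr_{0,\ep})\qquad\text{for convex }L\in\mathcal L .
\end{equation}
Finally, all fluxes and sources in these balances are bounded in $L^1(Q)$. Therefore
\begin{equation}\label{BV}
\Big\|\Big(\int_{\Omega_t}\vr\vu\cdot\vw_i,\ \int_{\Omega_t}\hat S\phi_i,\ \int_{\Omega_t}b(\vr)\phi_i\Big)\Big\|_{BV(0,T)}\le c(i,b),\qquad i\le n,\ b\in\mathcal B .
\end{equation}

\subsection{Existence of approximate solutions}\label{S33}

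\begin{proof}[Proof of Theorem \ref{Ta}]
In this proof constants may depend on $n$ and $\ep$. Let $U\subset\R^{2n}$ be the open convex set of coefficient vectors for which $\min\vt>0$. For $v=\vr\circ\vX$, equation \eqref{a1} is the problem in (P) with
\[
\mathbf a=\sum_{i\le n}z_i\vw_i^0-\ep^2\nabla\log\det\nabla\vX,\qquad a_0=(\Div\vu)\circ\vX .
\]
This is the reason for the choice of $\mathbb A$. Thus every $\vz\in C([0,T];U)$ determines a positive density.

Carry out the differentiation in \eqref{a2} and \eqref{a3}. The derivative $\vz'$ is multiplied by the positive definite matrices $\int\vr\,\vw_i\cdot\vw_k$ and $\int\partial_\vt\hat S\,\phi_i\phi_k$. The other terms are continuous in $(t,\vz,v)\in[0,T]\times U\times C^1(\Ov{\Omega_0})$ for $v>0$, and affine in $\partial_tv\in L^6(\Omega_0)$. The system therefore reads $\vz'=\mathcal F[\vz]$. For every compact $K'\subset U$, the map $\mathcal F$ sends $C([0,T];K')$ continuously into a bounded subset of $L^6(0,T)$.

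All solutions on subintervals $[0,\tau]$ stay in one compact set $K\subset U$. Indeed, \eqref{b1} and the equivalence of norms in finite dimension bound $\int_0^\tau\|\Div\vu\|_{L^\infty}$. By (P), $\vr$ is bounded below, so the kinetic energy bounds the coefficients of $\vu$. The bound on $\int\vt^4$ bounds the coefficients of $\vt$, and hence its Lipschitz constant. If $\vt(t)$ attains its minimum at $x_0$, then \eqref{b0} gives
\[
\int_{\Omega_t}\big(\vt(t,x_0)+c|x-x_0|\big)^{-3}{\rm d}x\le\int_{\Omega_t}\vt^{-3}\le c .
\]
The left side diverges logarithmically as $\vt(t,x_0)\to0$, uniformly in $t$ and $x_0$. So $\vt$ is bounded away from zero.

Choose a compact convex $K'\subset U$ whose interior contains $K$, and let $\Pi$ be the projection onto $K'$. Let $\vz_0\in K$ be the coefficient vector of the initial data. The map $\vz\mapsto\vz_0+\int_0^t\mathcal F[\Pi\vz]$ is continuous on $C([0,T];\R^{2n})$ and has precompact range. By Schauder's theorem it has a fixed point. As long as this fixed point stays in $K'$ it solves the approximate problem, and so it stays in $K$. Hence it never leaves $K'$.
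\end{proof}

\section{Singular limits}\label{S4}

We let first $n\to\infty$ and then $\ep\to0$. Lemmas \ref{L:prod} and \ref{L:lim} serve for both limits.

\subsection{Galerkin limit. Passing with $n\to\infty$}

\subsubsection{Limits of products}

Call a sequence $f_m$, bounded in $L^q(Q)$ for some $q>1$, \emph{$t$-compact} if for each $\varphi\in C(\Ov Q)$ the functions $t\mapsto\int_{\Omega_t}f_m\varphi$ are precompact in $L^1(0,T)$. It suffices to check this for a set of $\varphi$ whose span is dense in $L^{q'}(Q)$, such as the products $\chi(t)\phi_i$ or $\chi(t)\vw_i$. In particular, bounds of the form \eqref{BV} imply $t$-compactness.

Call $g_m$ \emph{$x$-compact} if $\sup_m\|g_m(\cdot,\cdot+y)-g_m\|_{L^1(K)}\to0$ as $y\to0$, for every compact $K\subset Q$. Sequences bounded in $L^2W^{1,2}$ are $x$-compact. The next lemma is a form of \cite[Lemma 5.1]{LI}.

\begin{Lemma}\label{L:prod}
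Let $f_m$ be $t$-compact and bounded in $L^{p_1}L^{q_1}$, and let $g_m$ be $x$-compact and bounded in $L^{p_2}L^{q_2}$. If $\frac1{p_1}+\frac1{p_2}<1$ and $\frac1{q_1}+\frac1{q_2}<1$, then $\Ov{fg}=\Ov f\,\Ov g$.
\end{Lemma}

\begin{proof}
Let $\varphi\in C_c^\infty(Q)$, and let $\omega_h$ be a standard even mollifier in $x$. As $h\to0$, the difference $\varphi g_m-\omega_h*(\varphi g_m)$ tends to zero in $L^1$ uniformly in $m$, and by interpolation also in $L^{p_1'}L^{q_1'}$. So it suffices to pass to the limit in $\int_Q(\omega_h*f_m)\varphi g_m$ for fixed $h$, with $f_m$ extended by zero. The sequence $\omega_h*f_m$ converges in $L^1(0,T)$ for each $x$ and is bounded in $L^{p_1}L^\infty$. Hence it converges strongly in $L^1(Q)$, and by interpolation in $L^{p_2'}L^{q_2'}$.
\end{proof}

\subsubsection{Pointwise convergence of the temperature}

\begin{Lemma}\label{L:lim}
Let $(\vr_m,\vu_m,\vt_m)$ satisfy \eqref{b1}, hence also \eqref{b2}, and let $(\vu_m-\vV)\cdot\vn=0$. Assume that $\vr_m\vu_m$, $S(\vr_m,\vt_m)$ and $b(\vr_m)$, $b\in\mathcal B$, are $t$-compact. Then, for a subsequence:
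\begin{itemize}
\item[(i)] $\vr_m\to\vr$ weakly in $L^{5/3}(Q)$, $\vu_m\to\vu$ weakly in $L^2W^{1,2}$, and $\vt_m\to\vt>0$ a.e. The limit satisfies \eqref{b1} and $(\vu-\vV)\cdot\vn=0$.
\item[(ii)] The quantities $\vr\vu$, $\vr\vu\otimes\vu$, $\bS$ and $\vq/\vt$ converge weakly in $L^1(Q)$ to their values at the limit. For continuous $\varphi\ge0$ on $\Ov Q$, we have $\int_Q\sigma\varphi\le\liminf\int_Q\sigma_m\varphi$.
\item[(iii)] If moreover $\vr_m\to\vr$ a.e., then $S$ and $S\vu$ converge in the same sense.
\end{itemize}
\end{Lemma}

\begin{proof}
Lemma \ref{L:prod} with $g_m=\vu_m$ gives first $\Ov{\vr\vu}=\vr\vu$ and then $\Ov{\vr\vu\otimes\vu}=\vr\vu\otimes\vu$.

For the temperature we follow the idea of \cite[Section 3.6.2]{FN}. Applying (Y) to $(\vr_m,\log\vt_m)$, we obtain a Young measure $\cY$ of $(\vr_m,\vt_m)$ on $[0,\infty)\times(0,\infty)$. Use Lemma \ref{L:prod} with $f_m=\exp(-l\vr_m)$ and $g_m=\exp(-k\vt_m)$ for all $k,l\in\mathbb N$. It shows that $\cY$ is a product $\cY^1\otimes\cY^2$. Now use it with $f_m=S(\vr_m,\vt_m)$ and $g_m=\exp(-\vt_m)$. This gives, a.e.\ in $Q$,
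\[
\iiint\big(S(z,\theta)-S(z,\theta')\big)\big(\exp(-\theta)-\exp(-\theta')\big)\,{\rm d}\cY^1(z)\,{\rm d}\cY^2(\theta)\,{\rm d}\cY^2(\theta')=0 .
\]
The integrand is negative unless $\theta=\theta'$. So $\cY^2$ is a Dirac mass, and $\vt_m\to\vt>0$ a.e.

By Egorov's theorem, $\Ov{fg}=f\,\Ov g$ whenever $f_m\to f$ a.e., $g_m$ converges weakly in $L^1$, and $f_mg_m$ is equi-integrable. This identifies the limits of $\bS$ and $\vq/\vt$, and proves (iii). It also gives the lower semicontinuity, because $\sigma_m$ is a sum of squares of such products, each bounded in $L^2(Q)$. The bounds and the boundary condition are preserved under these convergences.
\end{proof}

\subsubsection{The limit system as $n\to\infty$}

Fix $\ep$. By \eqref{b0}, $\frac1n(\vt^{-2}+\vt^{-3})\to0$ in $L^2(Q)$ and $\frac1n\vt^{-5}\to0$ in $L^1(Q)$. So all terms with the factor $\frac1n$ disappear, except $\frac1n\vt^{-6}\ge0$ in \eqref{a3}, which we drop. By \eqref{BV}, Lemma \ref{L:lim} applies.

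By \eqref{b3}, the densities are bounded in $L^2W^{1,2}\cap L^\infty L^3\subset L^4(Q)$. Lemma \ref{L:prod} with $f_n=g_n=\vr_n$ gives $\Ov{\vr^2}=\vr^2$, so they converge a.e. The functions $\hat p$ and $\hat E$ are bounded in $L^{4/3}(Q)$, and hence converge in $L^1(Q)$ to
\[
p_\ep=p+\ep(\vr+\vr^3),\qquad E_\ep=E+\ep\big(\vr\log\vr+\tfrac12\vr^3\big).
\]
Let $\vj$ and $\mathbb J$ be the weak limits of $\vj_n$ and $\vu_n\otimes\vj_n$, and put $\bT_\ep=\vr\vu\otimes\vu+\mathbb J+p_\ep\mathbb I-\bS$. We pass to the limit in \eqref{a1}--\eqref{en} and use the density of the Galerkin test functions. The limit $(\vr_\ep,\vu_\ep,\vt_\ep)$ has the following properties.
\begin{itemize}
\item[(a)] It satisfies \eqref{b1}, \eqref{b2}, \eqref{meas}, \eqref{conv} for a.a.\ $\tau$, and \eqref{BV} for all $i$ with $S$ in place of $\hat S$. Moreover $\|\vj\|_{L^2}+\|\mathbb J\|_{L^r}\le c\ep^{1/2}$ and $\|\vr\|_{L^\infty L^3}\le c\ep^{-1/3}$.
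\item[(b)] For $\varphi\in C^1_c([0,T)\times\R^3)$ we have $\int_Q(\vr\,\partial_t\varphi+(\vr\vu+\vj)\cdot\nabla\varphi)=-\int_{\Omega_0}\vr_{0,\ep}\varphi(0)$.
\item[(c)] Relations \eqref{w2}--\eqref{w4} hold with $\bT_\ep$, $E_\ep$ and the regularized data, and with the term $c\ep^{1/2}\|\nabla\varphi\|_{L^\infty}$ added on the right of \eqref{w3}.
\end{itemize}
It remains to show that $p_\ep$ is equi-integrable and that $\vr_\ep$ converges a.e.\ as $\ep\to0$.

\subsection{Fundamental lemma}

We refine the commutator argument of DiPerna and Lions \cite{DL}, which by itself would require $\vr\in L^2$.

\begin{Lemma}\label{L:ren}
Let $0\le\vr\in L^\infty L^{5/3}$ and $\vu\in L^2W^{1,2}$ with $(\vu-\vV)\cdot\vn=0$. Suppose that
\begin{equation}\label{ren}
\int_Q\Big(L(\vr)(\partial_t\varphi+\vu\cdot\nabla\varphi)-\big(\vr L'(\vr)-L(\vr)\big)\Div\vu\,\varphi\Big)=-\int_{\Omega_0}L(\vr_0)\varphi(0)
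\end{equation}
holds for $L(z)=z$ and all $\varphi\in C_c^1([0,T)\times\R^3)$. Then it holds for every $L\in\mathcal L$.
\end{Lemma}

\begin{proof}
For constant $L$, \eqref{ren} is the transport formula. Subtracting an affine function, we may therefore assume that $L(0)=0$ and that $L'$ has bounded support. Extend $\vr$ and $\vr_0$ by zero, and extend $\vu$ to a function in $L^2(0,T;W^{1,2}(\R^3))$.

Let $\omega$ be the multiple of $\exp(-\sqrt{1+|y|^2})$ with integral one, so that $|\nabla\omega|\le\omega$. Put $\omega_h=h^{-3}\omega(\cdot/h)$ and $\vr_h=\omega_h*\vr$. Then $\vr_h(0)=\omega_h*\vr_0$ and $\partial_t\vr_h+\vu\cdot\nabla\vr_h=C_h[\vu]$, where
\[
C_h[\vv](x)=\int\nabla\omega(y)\cdot\delta_h(x,y)\,\vr(x-hy)\,{\rm d}y,\qquad \delta_h(x,y)=\frac{\vv(x)-\vv(x-hy)}h .
\]
Multiply this equation by $L'(\vr_h)$. We see that it suffices to prove
\begin{equation}\label{com}
L'(\vr_h)C_h[\vv]\to-L'(\vr)\vr\Div\vv\quad\text{in }L^1((0,T)\times\R^3)\text{ as }h\to0
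\end{equation}
for $\vv=\vu$. For $\vv\in C^\infty_c$, \eqref{com} follows from $\int y_j\partial_i\omega=-\delta_{ij}$. By linearity and density, it is then enough to show that $\|L'(\vr_h)C_h[\vv]\|_{L^1}\le c(L,\vr)\|\nabla\vv\|_{L^2}$ uniformly in $h$.

Let $N_h(x)=\|\omega^{1/6}\delta_h(x,\cdot)\|_{L^6(\R^3)}$. Sobolev's inequality in the variable $y$ gives
\[
N_h(x)^2\le c\int\omega^{1/3}(y)\big(|\nabla\vv(x-hy)|^2+|\delta_h(x,y)|^2\big)\,{\rm d}y .
\]
Since $\|\delta_h(\cdot,y)\|_{L^2}\le|y|\,\|\nabla\vv\|_{L^2}$, we get $\|N_h\|_{L^2}\le c\|\nabla\vv\|_{L^2}$. Because $\vr\ge0$, two applications of H\"older's inequality give
\[
|C_h[\vv]|\le N_h\,\big(\omega_h*\vr^{6/5}\big)^{5/6}\le N_h\,\vr_h^{1/3}\,\big(\omega_h*\vr^{4/3}\big)^{1/2}.
\]
The function $z^{1/3}L'(z)$ is bounded, and the last factor is bounded in $L^2((0,T)\times\R^3)$. The required estimate follows.
\end{proof}

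\subsection{Pressure estimates}

In this subsection we omit the index $\ep$ on the solution.

\begin{Lemma}\label{L:p}
There is $\gamma>0$ such that $\int_Qp_\ep(1+\vr)^\gamma\le c$ uniformly in $\ep$.
\end{Lemma}

\begin{proof}
Take $d_0\in C^2(\Ov{\Omega_0})$ with $0<d_0\le1$ in $\Omega_0$ and $d_0=\operatorname{dist}(\cdot,\Gamma_0)$ near $\Gamma_0$. Define $d$ by $d\circ\vX=d_0$. We shall construct a function $\psi$ such that
\begin{equation}\label{A}
\int_Qp_\ep A\le c,\qquad A=d^{-\alpha}+d\,(1+|\psi|)^\alpha+\frac{d\,(1+\vr)^\alpha}{1+\psi^2}.
\end{equation}
This suffices. Indeed $A\ge1$, and the three terms show in turn that $1/d$, $1+|\psi|$ and $1+\vr$ are bounded by fixed powers of $A$.

\emph{The first term.} As in \cite{Ku}, we test with a power of the distance. For $0<h<1$ let $\vph=((d+h)^{1-\alpha}-h^{1-\alpha})\nabla d$. This field is bounded and vanishes on $\Gamma_t$. It satisfies
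\[
\Div\vph\ge(d+h)^{-\alpha}/c-c,\qquad |\partial_t\vph|+|\nabla\vph|\le c\,d^{-\alpha}\in L^{r'}(Q).
\]
Use it in the momentum equation, with a monotone cut-off near $t=T$. The functions $\vr\vu$ and $p_\ep$ are bounded in $L^\infty L^1$, while $\vr\vu$ and $\bT_\ep-p_\ep\mathbb I$ are bounded in $L^r(Q)$. Removing the cut-off and letting $h\to0$, we get $\int_Qp_\ep d^{-\alpha}\le c$.

\emph{The potential.} For $\vph\in C_c^\infty((0,T)\times\R^3;\R^3)$, the field $d\vph$ is an admissible test function. Hence, with all terms extended by zero,
\[
\partial_t(d\vr\vu)+\Div(d\,\bT_\ep)=\mathbf f:=\vr\vu\,\partial_td+\bT_\ep\nabla d\qquad\text{in }\mathcal D'((0,T)\times\R^3).
\]
Thus $\psi=\Delta^{-1}\Div(d\vr\vu)$ satisfies
\begin{equation}\label{psi}
\partial_t\psi+d\,p_\ep=G:=\Delta^{-1}\Div\mathbf f-\cR:\big(d\,(\vr\vu\otimes\vu+\mathbb J-\bS)\big).
\end{equation}
The function $\mathbf f$ is bounded in $L^rL^1$, and the kernel of $\Delta^{-1}\Div$ is locally in $L^r$. Also $\|\vr\vu\|_{L^2}\le\|\vr\|_{L^\infty L^3}\|\vu\|_{L^2L^6}$. So on $(0,T)\times\cO$ we have
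\begin{equation}\label{psib}
\|G\|_{L^r}+\|\psi\|_{L^\infty(0,T;W^{1,5/4}(\cO))}\le c,\qquad \|\nabla\psi\|_{L^2}\le c\ep^{-1/3},\qquad \|\vj\cdot\nabla\psi\|_{L^1(Q)}\le c\ep^{1/6}.
\end{equation}
For fixed $\ep$ we also have $\partial_t\psi\in L^r$, since $p_\ep\in L^{4/3}(Q)$.

\emph{The second term.} Multiply \eqref{psi} by $(1+|\psi|)^\alpha$ and integrate over $(0,T)\times\cO$. By Sobolev's inequality, $\psi$ is bounded in $L^\infty(0,T;L^2(\cO))$. This bounds the multiplier in $L^{r'}$, and it bounds the integral of the exact derivative $(1+|\psi|)^\alpha\partial_t\psi$. Hence $\int_Qp_\ep d\,(1+|\psi|)^\alpha\le c$.

\emph{The third term.} Let $b(z)=(1+z)^\alpha$ or $b(z)=\exp(-lz)$. Then $b(\vr)$ is bounded in $L^\infty L^{r'}$, and $b(\vr)\vu+b'(\vr)\vj\in L^2(Q)$. By reflection in time and mollification,
\begin{equation}\label{ext}
\text{\eqref{meas} holds for all bounded $\varphi$ on $(0,T)\times\cO$ with $\partial_t\varphi\in L^r$ and $\nabla\varphi\in L^2$.}
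\end{equation}
Take $b(z)=(1+z)^\alpha$ and $\varphi=\arctan\psi$, and substitute \eqref{psi}. We obtain
\[
\int_Q\frac{p_\ep d\,b(\vr)}{1+\psi^2}\le c+\int_Q\Big(b(\vr)|G|+b(\vr)|\vu||\nabla\psi|+|\vj\cdot\nabla\psi|\Big)\le c ,
\]
by \eqref{psib} and $\frac1{60}+\frac16+\frac45<1$. This proves \eqref{A}.
\end{proof}

The lemma bounds $\vr^{5/3+\gamma}$ and $\ep\vr^{3+\gamma}$ in $L^1(Q)$. Together with \eqref{b2}, it provides $q\in(1,r]$ such that
\begin{equation}\label{pq}
\vr^{5/3},\ p,\ E\ \text{ are bounded in }L^q(Q),\qquad p_\ep-p\to0\ \text{ and }\ E_\ep-E\to0\ \text{ in }L^q(Q).
\end{equation}

\subsection{Vanishing diffusion and artificial pressure, $\ep\to0$}

By (a), Lemma \ref{L:lim} applies to $(\vr_\ep,\vu_\ep,\vt_\ep)$. Let $(\vr,\vu,\vt)$ be the limit. By (b) and Lemma \ref{L:ren}, it satisfies \eqref{ren} for all $L\in\mathcal L$.

We now prove the effective viscous flux identity of Lions \cite{LI}. The use of a commutator to handle variable viscosity is due to Feireisl \cite{F2}. Put $\nu=\frac43\mu+\eta$.

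\begin{Lemma}\label{L:flux}
For every $b\in C[0,\infty)$ with a finite limit at infinity,
\[
\nu(\vt)\big(\Ov{b(\vr)\Div\vu}-\Ov{b(\vr)}\Div\vu\big)=\Ov{p\,b(\vr)}-\Ov p\ \Ov{b(\vr)}\qquad\text{a.e.\ in }Q.
\]
\end{Lemma}

\begin{proof}
The identity is linear in $b$ and trivial for constants. By Weierstrass' theorem we may therefore take $b(z)=\exp(-lz)$.

\emph{Step 1.} By \eqref{psi}, \eqref{psib} and \eqref{pq}, the potentials $\psi_\ep$ are bounded in $W^{1,q}((0,T)\times\cO)$. So $\psi_\ep\to\psi$ in $L^1$ and a.e., and $\nabla\psi_\ep$ is $t$-compact. The material derivative $\dot\psi_\ep=\partial_t\psi_\ep+\vu_\ep\cdot\nabla\psi_\ep$ is bounded in $L^q(Q)$. By Lemma \ref{L:prod}, its weak limit is $\dot\psi=\partial_t\psi+\vu\cdot\nabla\psi$, and $\Ov{b(\vr)\vu}=\Ov{b(\vr)}\,\vu$.

Let $\chi\in C_c^\infty(Q)$, let $\zeta$ be smooth, and let $\lambda>0$. By \eqref{ext} we may use $\varphi=\lambda\chi\sin((\psi_\ep-\zeta)/\lambda)$ in \eqref{meas}. The terms containing $\vj$ vanish as $\ep\to0$, by (a) and \eqref{psib}. We get
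\[
\Big|\int_Q\chi\cos\Big(\frac{\psi-\zeta}\lambda\Big)\Big(\Ov{b(\vr)\dot\psi}-\Ov{b(\vr)}\,(\partial_t\zeta+\vu\cdot\nabla\zeta)\Big)\Big|\le c(b,\chi)\,\lambda .
\]
Let $\zeta$ run through mollifications of $\psi$. On the support of $\chi$, the cosine tends to $1$ a.e., and $\partial_t\zeta+\vu\cdot\nabla\zeta\to\dot\psi$ in $L^1$. Then let $\lambda\to0$. The result is
\begin{equation}\label{dc}
\Ov{b(\vr)\dot\psi}=\Ov{b(\vr)}\,\dot\psi .
\end{equation}

\emph{Step 2.} Write $[g,\cR_{ij}]f=g\,\cR_{ij}f-\cR_{ij}(gf)$. We claim that these commutators form a precompact set in $L^1(\cO)$ when $g$ and $f$ range over the unit balls of $W^{1,2}_0(\cO)$ and $L^{5/4}(\cO)$.

Their $L^1(\cO)$ norm is at most $c\|g\|_{L^{11/2}}\|f\|_{L^{5/4}}$, and $W_0^{1,2}(\cO)$ embeds compactly in $L^{11/2}(\cO)$. So it suffices to consider a single $g\in C_c^\infty(\cO)$. With $h=\Delta^{-1}f$ we have $gf=\Delta(gh)-2\nabla g\cdot\nabla h-h\Delta g$. Therefore
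\[
[g,\cR_{ij}]f=\cR_{ij}(2\nabla g\cdot\nabla h+h\Delta g)-\partial_ig\,\partial_jh-\partial_jg\,\partial_ih-h\,\partial_i\partial_jg .
\]
This is bounded in $W^{1,5/4}(\cO)$, which proves the claim.

\emph{Step 3.} Extend $\vu_\ep$ to a bounded sequence in $L^2(0,T;W_0^{1,2}(\cO))$. The functions $d\mu(\vt_\ep)$, extended by zero, are bounded in the same space. Omitting the index $\ep$ on the solution and summing over $i,j$, we can rewrite \eqref{psi} in $Q$ as
\[
\dot\psi+d\,\big(p_\ep-\nu(\vt)\Div\vu\big)+\cR:(d\,\mathbb J)=\Delta^{-1}\Div\mathbf f+[u_j,\cR_{ij}](d\vr u_i)-2\,[d\mu(\vt),\cR_{ij}]\,\partial_ju_i .
\]
The operator $\Delta^{-1}\Div$ is compact on $L^1(\cO)$. By Step 2, the right side at time $t$ therefore lies in $\Lambda_\ep(t)\mathcal K$, where $\mathcal K\subset L^1(\cO)$ is a fixed compact set and $\Lambda_\ep$ is bounded in $L^1(0,T)$. So the left side is $x$-compact. It is also bounded in $L^q(Q)$.

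Apply Lemma \ref{L:prod} to $b(\vr_\ep)$ and this left side. The contributions of $\dot\psi$ cancel by \eqref{dc}. The terms $\cR:(d\,\mathbb J)$ and $p_\ep-p$ tend to zero in $L^q$. Since $d>0$ and $\vt_\ep\to\vt$ a.e., what remains is the asserted identity.
\end{proof}

\subsection{Conclusion of the proof -- pointwise convergence of the density}

As in \cite{LI,FNP}, we compare $\Ov{\vr\log\vr}$ with $\vr\log\vr$. For $k\in\mathbb N$ let
\[
T_k(z)=\max\{1/k,\min\{z,k\}\},\qquad L_k(z)=z\log T_k(z)+z-T_k(z).
\]
Then $L_k\in\mathcal L$ is convex, $zL_k'-L_k=T_k$, and $L_k(z)\uparrow z\log z$ as $k\to\infty$. Let $\ep\to0$ in \eqref{conv} with $L=L_k$, and subtract \eqref{ren} with test functions that depend only on $t$ in $Q$. By Lemma \ref{L:flux}, for a.a.\ $\tau$,
\begin{equation}\label{fin}
\int_{\Omega_\tau}\big(\Ov{L_k(\vr)}-L_k(\vr)\big)\le\int_{Q_\tau}I_k,\qquad I_k=\xi_k\Div\vu-\frac{H_k}{\nu(\vt)},
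\end{equation}
where $\xi_k=T_k(\vr)-\Ov{T_k(\vr)}$ and $H_k=\Ov{p\,T_k(\vr)}-\Ov p\ \Ov{T_k(\vr)}$.

We estimate $I_k$ at a fixed point of $Q$. Let $\cY^1$ be the Young measure of $\vr_\ep$, whose mean is $\vr$. Then $\xi_k\to0$, and $\xi_k\ge-1$ by Jensen's inequality for $\min\{z,k\}$. With $z_0=\Ov{T_k(\vr)}\in[1/k,k]$ we have
\[
H_k=\int\big(p(z,\vt)-p(z_0,\vt)\big)\big(T_k(z)-z_0\big)\,{\rm d}\cY^1(z).
\]
The integrand is nonnegative, so $(I_k)_+\le|\xi_k\Div\vu|\to0$.

Suppose that $\xi_k\ge2\vr_*(\vt)$, and put $z_1=z_0+\xi_k/2$. Then $\vr_*(\vt)\le z_1\le k$ and $\vr\ge T_k(\vr)=z_1+\xi_k/2$. By Lemma \ref{L:th}(iv), the integrand is at least $(1+\vt)(z-z_1)\xi_k/2$ for every $z\ge0$. Hence $H_k\ge(1+\vt)\xi_k^2/4$, and so $I_k\le c|\Div\vu|^2$. In all cases, therefore,
\[
I_k\le c|\Div\vu|^2+\big(1+2\vr_*(\vt)\big)|\Div\vu|\in L^1(Q).
\]

By dominated convergence, $\int_Q(I_k)_+\to0$. The integrand on the left of \eqref{fin} is nonnegative, so Fatou's lemma gives $\langle\cY^1,z\log z\rangle=\vr\log\vr$ a.e. By strict convexity $\cY^1$ is a Dirac mass. Thus $\vr_\ep\to\vr$ a.e.\ in $Q$.

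Lemma \ref{L:lim}, \eqref{pq} and \eqref{data} now allow us to pass to the limit in every term of (c). This gives \eqref{w2}--\eqref{w4}. For $b\in C_c(0,\infty)$, identity \eqref{w1} is \eqref{ren} with $L(z)=zB(z)$. For general $b$ it follows by cutting $b$ off and using dominated convergence, since $|zB(z)|\le(|B(1)|+\|b\|_{L^\infty})(1+z)$. The integrability required in Definition \ref{D} is contained in \eqref{b1}, \eqref{b2} and \eqref{pq}. Theorem \ref{T} is proved. \qed

\section{Discussion}

\begin{itemize}
\item Lemma \ref{L:p} holds up to the moving boundary. For this reason all tangential test functions are admissible throughout, and the condition $\Div\vV=0$ near $\Gamma_t$ is not needed. The lower bound on $|\Omega_t|$ assumed in \cite{KMNW} holds automatically, because $\det\nabla\vX\ge1/c$.
\item For $\vV=0$ the argument is also an existence proof on a fixed domain. It gives an energy inequality, as in \cite{KMNW}. We do not claim the energy equality of \cite{FN}.
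\item The recent preprints \cite{HPZ,LZ} study barotropic flows with densities of lower integrability. Their results are not used here.
\end{itemize}

\end{document}
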